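\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vd}{\bm{d}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vt}{\bm{t}}
\newcommand{\vA}{\bm{A}}
\newcommand{\vs}{\bm{\sigma}}
\newcommand{\vx}{\bm{\xi}}
\newcommand{\vz}{\bm{\zeta}}
\newcommand{\hp}{\hat{\bm{p}}}
\newcommand{\hq}{\hat{\bm{q}}}
\newcommand{\hk}{\hat{\bm{k}}}
\newcommand{\kh}{\hat{\kappa}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{\bf Shear induced polarization: Skew scattering in the screened gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known collisional contributions to the shear induced polarization of a massive fermion are independent of the gauge coupling $g$. We show that there is a parametrically larger one. Landau damping gives a relative phase to soft electric and magnetic exchange, and in a sheared plasma their interference does not average out. Soft collisions then polarize an unpolarized fermion. The resulting polarization exceeds the free theory value by a factor of order $1/(g^3\ln^2g^{-1})$, and it is gauge invariant without a gauge link. We compute the source for a probe of any fixed $m/T$ in a QED or QCD plasma, and reduce the leading logarithmic steady state to one ordinary differential equation. For a heavy probe we solve this equation by a quadrature, with an error bound. For a slow heavy probe the ratio to the free result is $\pi^2m_D\tau_0/(10\ln g^{-1})$, where $m_D$ is the Debye mass and $\tau_0$ is a shear relaxation time of the plasma.
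\end{abstract}

\section{Introduction}

Hyperons produced in non-central heavy ion collisions are polarized \cite{LiangWang,STAR1}. Vorticity accounts for the global polarization, but not for the azimuthal pattern of the local one \cite{STAR2}. This led to the finding that shear polarizes fermions as well \cite{LiuYin,BBP}, an effect which is now part of phenomenological models \cite{Fu,Becattini}. In the fluid rest frame, rotational symmetry and parity fix the polarization vector of a fermion of mass $m$, momentum $\vp$ and energy $E$ up to one function:
\begin{align}\label{Ndef}
\bm{P}(\vp)=-\frac{N(p)}{2}\,(1-f)\,\frac{\vp\times S\vp}{mE},\qquad
S_{ij}=\frac{\beta}{2}\left(\partial_iu^j+\partial_ju^i\right)-\frac{\beta}{3}\delta_{ij}\,\partial_lu^l .
\end{align}
Here $f$ is the Fermi--Dirac distribution and $\beta=1/T$. The free theory gives $N=1$ \cite{LiuYin,BBP}.

Lin and Wang \cite{LW1} observed that collisions change $N$ even at arbitrarily weak coupling. Shear distorts the particle distributions by a relative amount $\delta\sim S/(g^4\ln g^{-1})$, which compensates the coupling in the collision term. For a massive probe in QED they obtained a self-energy contribution and a gauge link contribution, both of order $g^0$, and left the dynamical spin distribution open. Massless fermions were treated in \cite{LW2,FangPu}; see also \cite{WFYP}. The most complete result for a massive fermion is that of Wang and Lin \cite{WL}, who included the dynamical part and again found $N=O(g^0)$. A quantum kinetic theory for QCD has since been formulated \cite{LinQCD}, and corrections of order $g^2$ have been studied \cite{LinTian}.

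In this paper we show that $g^0$ is not the leading order for a massive fermion. The calculations of \cite{LW1,WL} use a bare propagator for the exchanged photon, which is enough to extract logarithms. With a bare propagator, a collision between unpolarized particles produces no polarization. At momentum transfer $q\sim m_D$, however, the electric and magnetic propagators are complex and have different phases. Their interference gives a single-spin asymmetry which costs only the factor $q/E$ of a spin vertex. It cancels in an isotropic plasma and survives in a sheared one. We find that it produces a polarization of order $g\delta/\ln g^{-1}$, that is
\begin{align}\label{scaling}
N\sim\frac{1}{g^3\ln^2g^{-1}} .
\end{align}

The general mechanism is known as skew scattering. It goes back to Mott \cite{Mott}, and in clean conductors it dominates the intrinsic and side-jump parts of the Hall effects \cite{Smit,DP,Nagaosa}. There, as for hard quarks \cite{KPR}, the phase comes from the second Born approximation. In our case it comes from the medium and is present in one-boson exchange. Soft gauge fields in anisotropic plasmas are well studied \cite{RS,DGS}, and their shear correction has been applied to quarkonium spin alignment \cite{LiangLin,YuLin}. Quark polarization by the color fields of the glasma was discussed in \cite{KMY,SMY}, and a tensor polarization of spin-1 particles proportional to the shear stress was found in \cite{WWS}. To our knowledge the contribution \eqref{scaling} has not been identified before.

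We work to linear order in $S$, and then take $g\to0$ with $m/T$ and $p/T$ fixed. Section 2 collects the properties of the sheared plasma that we need. In Section 3 we derive the polarization source, and in Section 4 we balance it against spin relaxation. Section 5 discusses limits, gauge invariance and the size of the omitted terms, and Section 6 concludes. The appendices contain the angular integrations, the analysis of the differential equation and an independent check.

\section{Particle redistribution and soft fields in shear flow}

We consider a plasma of massless particles at zero chemical potential. Species $s$ has the equilibrium distribution $n_s(k)$, and $\nu_s$ counts its helicities, flavors and antiparticles. In QED we set $e_s^2=e^2$ for fermions and $e_s^2=0$ for photons. In QCD, $e_s^2=g^2/2$ for quarks and $e_s^2=g^2N_c$ for gluons. The probe couples with strength $g^2C_R$, which stands for $e^2$ in QED and $g^2C_F$ in QCD. With $\int_k=\int d^3k/(2\pi)^3$, we define
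\begin{align}
m_D^2=\beta\sum_s\nu_se_s^2\int_kn_s(1\pm n_s),\qquad
\langle O\rangle_D=\frac{\beta}{m_D^2}\sum_s\nu_se_s^2\int_kn_s(1\pm n_s)\,O_s(k).
\end{align}

A steady shear flow changes the distributions by
\begin{align}\label{dn}
\delta n_s=n_s(1\pm n_s)\varphi_s,\qquad \varphi_s=-\chi_s(k)\,\hk\cdot S\hk .
\end{align}
The functions $\chi_s$ are those which determine the shear viscosity \cite{AMY1,AMY3}. They are positive and of order $1/(g^4\ln g^{-1})$, and we take them as given. They will enter only through
\begin{align}\label{tau}
\tau(x)=(1-2x^2)\Big\langle\frac{\chi}{k}\Big\rangle_D+x^2\Big\langle\frac{d\chi}{dk}\Big\rangle_D,\qquad \tau_0=\tau(0).
\end{align}
For $\chi=\tau_Rk$, the relaxation time approximation, one has $\tau_0=\tau_R$. For $\chi\propto k^2$, $\tau(x)$ is constant.

Suppose that a plasma particle of momentum $\bm{k}$ gives up a soft momentum $\vq$ and an energy $\omega=xq$. Energy conservation requires $\hk=x\hq+\hk_T$ with $\hk_T\perp\hq$. Per unit charge, the particle creates the Coulomb gauge field
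\begin{align}\label{field}
A^0=\Delta_L=\frac{1}{q^2+m_D^2\hat\Pi_L},\qquad
\vA=\Delta_T\hk_T,\qquad \Delta_T=\frac{1}{(1-x^2)(q^2+m_D^2\hat\Pi_T)} .
\end{align}
The retarded hard thermal loop (HTL) self-energies for $|x|<1$ are \cite{BI}
\begin{align}
\hat\Pi_L=1-x\,\mathrm{artanh}\,x+\frac{i\pi x}{2},\qquad
\hat\Pi_T=\frac12\left[\frac{x^2}{1-x^2}+x\,\mathrm{artanh}\,x\right]-\frac{i\pi x}{4}.
\end{align}
The relative phase of the two propagators is measured by
\begin{align}\label{Y}
Y\equiv\im(\Delta_L^*\Delta_T)=\frac{\pi x\,m_D^2}{4(1-x^2)}\,
\frac{3q^2+m_D^2/(1-x^2)}{|q^2+m_D^2\hat\Pi_L|^2\,|q^2+m_D^2\hat\Pi_T|^2}.
\end{align}
This vanishes for bare propagators. We shall need its moment
\begin{align}\label{G}
G(x)\equiv\frac{1-x^2}{m_D}\int_0^\infty dq\,q^4\,Y
=-\frac{\pi}{2}\,\im\,\frac{z_L^2+z_Lz_T+z_T^2}{z_L+z_T},
\end{align}
where $z_L=(\hat\Pi_L^*)^{1/2}$ and $z_T=\hat\Pi_T^{1/2}$ have positive real parts. To obtain the closed form, set $m_D=1$ and take the imaginary part of
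\begin{align}
\frac{q^4}{(q^2+z_L^2)(q^2+z_T^2)}=1-\frac{1}{z_L^2-z_T^2}\left[\frac{z_L^4}{q^2+z_L^2}-\frac{z_T^4}{q^2+z_T^2}\right].
\end{align}
The integral \eqref{G} converges at both ends and is dominated by $q\sim m_D$. The function $G$ is odd, and \eqref{Y} shows that it is positive for $0<x<1$. Writing the fraction in \eqref{G} as $z_T+z_L^2/(z_L+z_T)$ shows that $G\to0$ for $x\to1$, so $G$ is bounded. Writing it as $z_L+z_T^2/(z_L+z_T)$ gives, for small positive $x$,
\begin{align}\label{Gsmall}
G(x)=\frac{\pi^2x}{4}\left[1-\sqrt{\frac{\pi x}{32}}+O(x)\right].
\end{align}

Finally, the collision changes $\varphi$ by $\Delta\varphi=\varphi(\bm{k}-\vq)-\varphi(\bm{k})$. To first order in $q$,
\begin{align}
\Delta\varphi=q\left[x\chi'\,\hk\cdot S\hk+\frac{2\chi}{k}\left(\hq\cdot S\hk-x\,\hk\cdot S\hk\right)\right].
\end{align}
The part odd in $\hk_T$ is $2q\,(\hq\cdot S\hk_T)\,[x^2\chi'+(1-2x^2)\chi/k]$. We average over the azimuth of $\hk_T$, using $\langle\hat k_T^i\hat k_T^j\rangle=\frac12(1-x^2)(\delta^{ij}-\hat q^i\hat q^j)$, and over $k$ with the Debye weight. The result is
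\begin{align}\label{medavg}
\langle\Delta\varphi\;\vq\times\hk\rangle=q^2(1-x^2)\,\tau(x)\,\vt(\hq),\qquad \vt(\hq)\equiv\hq\times S\hq .
\end{align}

\section{Skew scattering contribution}

\subsection{Collision term}

We describe the probe by a $2\times2$ density matrix $F(\vp)$ in the canonical spin basis, proportional to the unit matrix in color. Its collision term follows from the one-loop self-energy with the resummed boson Wightman functions $D^{\lessgtr}=D_R\Pi^{\lessgtr}D_A$ \cite{LiYee,YHH}. Since $\Pi^\lessgtr$ is a sum over plasma particles \cite{AMY2}, the collision term has the standard matrix Boltzmann form \cite{SR}
\begin{align}\label{coll}
C[F]=\int d\Omega\,\Big[\tfrac12\{1-F,M^\dagger F'M\}\,n'(1\pm n)-\tfrac12\{F,M^\dagger(1-F')M\}\,n(1\pm n')\Big].
\end{align}
Primes refer to $\vp'=\vp+\vq$ and $\bm{k}'=\bm{k}-\vq$, and
\[
\int d\Omega=g^2C_R\sum_s\nu_se_s^2\int_{k}\int_q2\pi\delta(E'+k'-E-k).
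\]
The spin matrix $M=J^0A^0-\bm{J}\cdot\vA$ couples the current $J^\mu=\bar u(\vp')\gamma^\mu u(\vp)/(2\sqrt{EE'})$ to the retarded field of the plasma particle. The inverse collision has the amplitude $M^\dagger$, because $D_R(-Q)=D_R(Q)^*$.

The bracket in \eqref{coll} vanishes in equilibrium for any $M$. The shear correction to $D_R$ therefore drops out at linear order, and we may use \eqref{field}. We write
\begin{align}
F=f+w\,\Phi,\qquad w=f(1-f),\qquad \Phi=\Phi_0+\vs\cdot\vz ,
\end{align}
so that $\bm{P}=(1-f)\vz$. The scalar $\Phi_0$ is the redistribution of the probe itself, which we leave arbitrary. Linearization gives
\begin{align}
C=\int d\Omega\,f(1-f')\,n(1\pm n')\Big[M^\dagger\Phi'M-\tfrac12\{\Phi,M^\dagger M\}+M^\dagger M\,\Delta\varphi\Big],
\end{align}
where $f$ and $n$ are now the equilibrium distributions.

We multiply by a test function $\psi=\vs\cdot\vx(\vp)$, take the trace and integrate over $\vp$. The weight is invariant under the exchange of initial and final states, which sends $M\to M^\dagger$ and $\Delta\varphi\to-\Delta\varphi$. Symmetrizing, we obtain
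\begin{align}\label{weak}
\int_p\tr(\psi C)=-\frac12\int_pw\int d\Gamma\;\re\,\tr\Big[(\psi'M-M\psi)^\dagger\big(\Phi'M-M\Phi+M\Delta\varphi\big)\Big],
\end{align}
with $w\,d\Gamma=f(1-f')\,n(1\pm n')\,d\Omega$. For soft $q$ the energy delta function sets $x=\hk\cdot\hq=v\mu$, where $\vv=\vp/E$ and $\mu=\hp\cdot\hq$. The measure becomes
\begin{align}\label{measure}
\int d\Gamma=\kappa_0\int q\,dq\int_{-1}^1\frac{d\mu}{2}\,\langle\;\cdot\;\rangle,\qquad \kappa_0=\frac{g^2C_RTm_D^2}{2\pi}.
\end{align}
The bracket averages over the azimuths of $\hq$ and $\hk_T$, and over $k$ with the Debye weight.

At leading order the streaming term of the kinetic equation is proportional to the unit spin matrix. The steady state condition for the spin is therefore that \eqref{weak} vanishes for all $\vx$.

\subsection{Spin structure of the amplitude}

Expanding the Dirac spinors to first order in $q$, we have
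\begin{align}
J^0=1+\frac{i\vs\cdot(\vq\times\vv)}{2(E+m)},\qquad
\bm{J}=\vv+\frac{i}{2E}\,\vs\times\left(\vq-\frac{\omega\vp}{E+m}\right).
\end{align}
Real spin independent corrections have been omitted, as they do not contribute at the order we need. Let $\parallel$ and $\perp$ refer to the direction of $\vp$, and let $\gamma=E/m$. For $\omega=\vv\cdot\vq$ there is the identity
\[
\omega\,\vp\times\hk_T+(\vv\cdot\hk_T)\,\vq\times\vp=\frac{p^2}{E}\,(\vq\times\hk)_\perp .
\]
With it the amplitude takes the form
\begin{align}\label{amp}
M=a+i\vs\cdot\vb,\qquad a=\Delta_L-\Delta_T\,\vv\cdot\hk_T,\qquad \vb=a\,\vb_0+\Delta_T\,\vc,
\end{align}
where the real vectors
\begin{align}\label{c}
\vb_0=\frac{\vq\times\vv}{2(E+m)},\qquad
\vc=-\frac{1}{2E}\left[(\vq\times\hk)_\parallel+\frac1\gamma(\vq\times\hk)_\perp\right]
\end{align}
are of first order in $q$.

For any complex $a$ and $\vb$, the spin dependent part of $M^\dagger M$ is $\vs\cdot[-2\,\im(a^*\vb)+i\vb^*\times\vb]$. That of $MM^\dagger$ is the same with the second term reversed. From \eqref{amp},
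\begin{align}
\im(a^*\vb)=Y\vc,\qquad i\vb^*\times\vb=-2Y\,\vb_0\times\vc .
\end{align}
Both are proportional to the phase \eqref{Y}. To leading order in $q$ it follows that
\begin{align}
\tr\big[(\psi'M-M\psi)^\dagger M\big]&=\tr\big[\psi'MM^\dagger-\psi M^\dagger M\big]=-4Y\,\vc\cdot\cD\vx,\label{trace}\\
\psi'M-M\psi&=\vs\cdot\bm{V}[\vx],\qquad \bm{V}[\vx]=a\,\cD\vx+2\Delta_T\,\vc\times\vx,\label{V}
\end{align}
where
\begin{align}\label{D}
\cD\vx=(\vq\cdot\partial_{\vp})\,\vx+2\,\vb_0\times\vx .
\end{align}

The probe redistribution $\Phi_0$ multiplies \eqref{trace} by a factor independent of $\hk_T$. Since $\vc$ is odd in $\hk_T$, this term averages to zero. The plasma redistribution $\Delta\varphi$ does depend on $\hk_T$, and its term survives. The steady state condition becomes
\begin{align}\label{balance}
\int_pw\int d\Gamma\;\re\,\bm{V}[\vx]^*\cdot\bm{V}[\vz]=2\int_pw\int d\Gamma\;Y\,\Delta\varphi\;\vc\cdot\cD\vx .
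\end{align}
The left side describes spin relaxation. The right side is the skew scattering source.

\subsection{Evaluation of the source}

In accordance with \eqref{Ndef} we write
\begin{align}\label{H}
\vz=-\tfrac12H(p)\,\vt(\hp),\qquad N=\frac{H}{\gamma v^2}.
\end{align}
By symmetry it is enough to use test functions $\vx=\eta(p)\,\vt(\hp)$. We insert \eqref{medavg} in \eqref{c} and average over the directions of $\vq$ and $\vp$ at fixed $\mu$. Appendix A gives
\begin{align}\label{srcavg}
\langle\Delta\varphi\;\vc\cdot\cD\vx\rangle=-\frac{\tr S^2}{5}\,\frac{m\,q^3}{2E^2}\,(1-x^2)\,\tau(x)
\left[\mu P_2(\mu)\,\eta'+3\mu(1-\mu^2)\frac{\eta}{p}\right],
\end{align}
with $P_2(\mu)=(3\mu^2-1)/2$ and $\eta'=d\eta/dp$. Both $Y$ and the square bracket are odd in $\mu$, so the integrand of the source is even. The $q$ integral is exactly \eqref{G}. The right side of \eqref{balance} is thus
\begin{align}\label{source}
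-\frac{\tr S^2}{5}\,\kappa_0\,m_D\int_pw\,\frac{m}{E^2}\left[X_1\,\eta'+X_2\,\frac{\eta}{p}\right],
\end{align}
where
\begin{align}\label{X}
X_1(v)=\int_0^1d\mu\,\mu P_2(\mu)\,G(v\mu)\,\tau(v\mu),\qquad
X_2(v)=3\int_0^1d\mu\,\mu(1-\mu^2)\,G(v\mu)\,\tau(v\mu).
\end{align}
No logarithmic approximation has been made in \eqref{source}. The factor $\kappa_0m_D$ is of order $g^5$, and it multiplies $\tau\sim1/(g^4T\ln g^{-1})$. For small $v$, \eqref{Gsmall} gives
\begin{align}\label{Xsmall}
X_1&=\frac{\pi^2\tau_0}{4}\left[\frac{2v}{15}-\frac{10}{77}\sqrt{\frac{\pi}{32}}\,v^{3/2}\right]+O(v^2),\nonumber\\
X_2&=\frac{\pi^2\tau_0}{4}\left[\frac{2v}{5}-\frac{24}{77}\sqrt{\frac{\pi}{32}}\,v^{3/2}\right]+O(v^2).
\end{align}

\section{Steady state polarization}

The left side of \eqref{balance} is logarithmically enhanced in the range $m_D\ll q\ll T$, where $\Delta_L=1/q^2$ and $\Delta_T=1/[q^2(1-x^2)]$. Other collisions, such as Compton scattering, have no such logarithm at fixed $m/T$. With $L=\ln g^{-1}$, Appendix A gives the left side as
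\begin{align}\label{relax}
-\frac{\tr S^2}{10}\,\kappa_0L\int_pw\left[\kh\,\eta'H'+u\,\frac{\eta H}{p^2}\right],
\end{align}
where
\begin{align}\label{kappa}
\kh(v)=\frac{1}{2v^2}\left[1-\frac{1-v^2}{v}\,\mathrm{artanh}\,v\right],\qquad u(v)=3\left[1-(1-v^2)\,\kh\right].
\end{align}

There are two checks on this operator. First, $\kappa_0L\kh$ and $\kappa_0Lu/6$ are the known leading logarithmic coefficients of longitudinal and transverse momentum diffusion \cite{MT}. This spin mode therefore relaxes like a scalar quadrupole at every velocity. Second, for constant $\vx$ and $v\to0$, \eqref{V} gives the relaxation rate $\kappa_0L/(3m^2)$, which is the heavy quark result of \cite{Hongo}.

Equating \eqref{source} and \eqref{relax} and integrating by parts, we arrive at our main equation:
\begin{align}\label{ODE}
\cL H\equiv-\frac{\left(p^2w\,\kh\,H'\right)'}{p^2w}+\frac{u}{p^2}\,H
=\frac{2m_D}{L}\left[-\frac{1}{p^2w}\left(\frac{p^2w\,mX_1}{E^2}\right)'+\frac{mX_2}{E^2p}\right].
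\end{align}
In Appendix B we prove that it has exactly one solution with $\int_pw\,(H'^2+H^2/p^2)<\infty$. We also prove that for $\tau_0\neq0$ this solution does not vanish identically, whatever the mass. The coupling enters \eqref{ODE} only through the overall factor $m_D\tau_0/L$, because $\tau(x)/\tau_0$ is independent of $g$ at leading logarithmic order. Hence
\begin{align}\label{main}
N(p)=\frac{m_D\tau_0}{\ln g^{-1}}\;\mathcal{N}\!\left(\frac pT,\frac mT\right),
\end{align}
where $\mathcal{N}$ is a nonzero function independent of the coupling. This establishes \eqref{scaling}.

The two derivative terms in \eqref{ODE} cancel if $\kh H'=2m_DmX_1/(LE^2)$. Using $m\,dp/E^2=\gamma\,dv$, this condition with $H(0)=0$ defines
\begin{align}\label{H1}
H_1(v)=\frac{2m_D}{L}\int_0^v\frac{dv'}{\sqrt{1-v'^2}}\,\frac{X_1(v')}{\kh(v')} .
\end{align}
In Appendix B we show that for all $m$ and $p$
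\begin{align}\label{bound}
|H-H_1|\le C\,\frac{m_D\bar\tau}{L}\;\frac Tm\,\coth\!\Big(\frac{m}{2T}\Big)\Big(\frac pm\Big)^{1/2},
\end{align}
where $C$ is a pure number and $\bar\tau=\max_{|x|\le1}|\tau(x)|$. Thus \eqref{H1} solves the problem for $m\gg T$. The error is $O(T/m)$ at fixed velocity. For thermal velocities $v^2\sim T/m$, the relative error is $O((T/m)^{1/4})$.

\section{Discussion}

\subsection{Heavy probe}

Inserting \eqref{Xsmall} and $\kh(0)=1/3$ in \eqref{H1}, we find for $m\gg T$ and $v\ll1$
\begin{align}\label{NR}
N=\frac{\pi^2}{10}\,\frac{m_D\tau_0}{\ln g^{-1}}\left[1-\frac{15}{77}\sqrt{\frac{\pi v}{2}}+O(v)+O\!\left(\frac{T}{m\,v^{3/2}}\right)\right].
\end{align}
The new term is positive here, so it has the same sign as the free theory polarization.

For a heavy probe the logarithmic approximation can be removed. Hard collisions then also transfer a small fraction of the momentum, and at fixed $v$ the relaxation term reduces to the drag $\mathcal{F}(v)=-dp/dt$ acting on $H'$. Its leading logarithm is $\mathcal{F}=\beta v\kappa_0L\kh/2$. The complete leading order result therefore follows from \eqref{H1} by replacing $L\kh$ with $2T\mathcal{F}/(\kappa_0v)$. For small $v$ one has $\mathcal{F}=\kappa v/(2T)$, where $\kappa$ is the heavy quark momentum diffusion coefficient, and
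\begin{align}\label{NRfull}
N=\frac{\pi\,g^2C_R\,T\,m_D^3\,\tau_0}{60\,\kappa}.
\end{align}
Both $\kappa$ and the functions $\chi_s$ are known at complete leading order \cite{MT,AMY3}. In Appendix C we rederive \eqref{NRfull} from the classical Vlasov equation, without using \eqref{coll}.

To see the size of the effect we use the approximation $\chi\propto k^2$. For QED with $N_f$ flavors, Ref.~\cite{LW1} gives $\chi\simeq6\pi(1+2N_f)\beta^2k^2/(N_f^2e^4\ln e^{-1})$. With $\langle k\rangle_D=27\zeta(3)T/\pi^2$ and $m_D^2=N_fe^2T^2/3$, the leading term of \eqref{NR} is
\begin{align}
N\simeq\frac{27\sqrt3\,\pi\zeta(3)}{5}\,\frac{1+2N_f}{N_f^{3/2}\,e^3\ln^2e^{-1}}\simeq\frac{35\,(1+2N_f)}{N_f^{3/2}\,e^3\ln^2e^{-1}} .
\end{align}

For QCD with two light flavors, take the same $\chi=\lambda k^2$ for quarks and gluons. The ratio of shear viscosity to entropy density is then $\eta_{\rm sh}/s\simeq1.00\,\lambda T^2$, and $\langle k\rangle_D=81\zeta(3)T/(4\pi^2)$. This gives
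\begin{align}
N\simeq\frac{2.4}{L}\,\frac{m_D}{T}\,\frac{\eta_{\rm sh}}{s}.
\end{align}
An extrapolation to $m_D=2T$, $\eta_{\rm sh}/s=0.2$ and $L=1$ yields a contribution of about one. This lies outside the weak coupling regime, but it suggests that the effect can compete with the term used in phenomenology.

\subsection{Gauge invariance and omitted terms}

The self-energy contribution of \cite{LW1} depends on the gauge, which is why a gauge link was needed there. The present contribution does not. A change of gauge adds terms proportional to $Q^\mu$ or $Q^\nu$ to $D_R^{\mu\nu}$, and in $M$ these meet conserved on-shell currents. In the language of \cite{LW1,WL}, our result belongs to the dynamical part $a^\mu f_A$ of the axial Wigner function.

Equations \eqref{source}--\eqref{bound} were derived from the collision term \eqref{coll}. We now estimate what \eqref{coll} leaves out, using the usual HTL power counting and ignoring logarithms. The relaxation rate is $g^4T$ and our source is $g^5T\delta$, so the polarization we have found is of order $g\delta$.

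\emph{Soft loops.} Soft collisions occur at the rate $g^2T$. A factor $\epsilon=q/T\sim g$ comes with each spin vertex, each derivative $\vq\cdot\partial_{\vp}$, and each replacement of a symmetrized field correlator by a commutator. Our source is $g^2T\epsilon^3\delta$. An extra soft loop costs a factor $g$, so it could compete only if it came with fewer than three powers of $\epsilon$. At least one spin vertex is required, which leaves two cases.
\begin{itemize}
\item All factors of $\epsilon$ are spin vertices. The field is then classical and $\vp$ is fixed. The evolution is a unitary rotation in spin and color, which leaves $F\propto1$ unchanged.
\item There is one spin vertex and one other factor. With a single spin vertex, the spin may be treated as a number in a Hermitian Hamiltonian, and probability is conserved for each of its values. The second factor must then be a derivative of $\vx$. Its coefficient is the mean force on the probe in a classical field. This vanishes in QCD because the color generators are traceless, and in QED because the mean field is zero.
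\end{itemize}
Soft loops therefore change the polarization at order $g^2\delta$.

\emph{Hard collisions.} By parity and time reversal, Born rates are invariant under reversal of all spins. They cannot polarize the probe when the plasma carries no net spin or helicity. An absorptive part is needed \cite{KPR}, which makes the source $g^6T\delta$ and the polarization $g^2\delta$.

\emph{Dressing of the probe.} Spin dependent energy shifts, and the loop corrections that relate the Wigner function to $F$, require one loop. The latter include the gauge link. A hard loop costs $g^2$. A soft loop costs $g$, and its spin vertex costs another $g$. These effects are at most of order $g^2\delta$.

\emph{Explicit gradients and side jumps.} The free theory term and the collisional terms of \cite{LW1,WL} are of order $S\sim g^4\delta$.

All omitted terms are thus smaller than ours by at least one power of $g$, up to logarithms. The source \eqref{source} is proportional to $m$, so it does not affect the results for massless fermions \cite{LW2,FangPu}.

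\section{Summary and Outlook}

We have determined the leading weak coupling behavior of shear induced polarization for a massive probe fermion in QED and QCD. It arises from the interference of electric and magnetic exchange at the Debye scale, and exceeds the previously known contributions by a factor of order $1/(g^3\ln^2g^{-1})$. The source is given by \eqref{source} for any fixed $m/T$. The polarization is the unique solution of \eqref{ODE}, and for a heavy probe it reduces to \eqref{H1} and \eqref{NRfull}. It is gauge invariant, and it is the same for particles and antiparticles.

The effect is proportional to the distortion of the plasma distribution, not to the velocity gradient itself. In an expanding system it should therefore follow the viscous stress, with a delay set by the momentum relaxation time of the probe.

Several problems remain open. For $m\sim T$ we have treated relaxation only at leading logarithmic order, and going further requires the hard spin dependent amplitudes. For $m\lesssim gT$, soft quark exchange has to be included. The corrections of relative order $g$ have not been computed, and they will matter at realistic coupling. A comparison with hyperon data needs, in addition, a model for the transfer of quark spin through hadronization.

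\appendix

\section{Angular integrations}

Write $\hq=\mu\hp+s\ve$, with $s^2=1-\mu^2$ and $\ve$ a unit vector orthogonal to $\hp$. Let $S_0=\hp\cdot S\hp$ and $\vd=S\hp-S_0\hp$. Let $S_T$ be the traceless part of the block of $S$ transverse to $\hp$. Then $\vt\equiv\vt(\hp)=\hp\times\vd$. The derivative of $\vt$ along $\ve$ on the unit sphere has the longitudinal component $-\ve\cdot\vt$ and the transverse part
\begin{align}
\nabla_e\vt=\hp\times\left(S_T\ve-\tfrac32S_0\ve\right).
\end{align}
For $\vx=\eta\vt$ we have $2\vb_0\times\vx=\hp\,qs\,\eta\,v\,(\ve\cdot\vt)/(E+m)$. Since $v/(E+m)-1/p=-1/(\gamma p)$, the definition \eqref{D} gives
\begin{align}\label{Dxi}
\frac{\cD\vx}{q}=\mu\,\eta'\,\vt+\frac{s\eta}{p}\,\nabla_e\vt-\frac{s\eta}{\gamma p}\,(\ve\cdot\vt)\,\hp .
\end{align}

The averages over $\hp$ of $S_0^2$, $|\vd|^2$ and $\tr S_T^2$ are $\frac2{15}$, $\frac15$ and $\frac25$ times $\tr S^2$. Averaging also over $\ve$, and writing $t_0^2=\tr S^2/5$, we have
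\begin{align}\label{avgs}
\langle|\vt|^2\rangle=t_0^2,\qquad \langle(\ve\cdot\vt)^2\rangle=\tfrac12t_0^2,\qquad
\langle|\nabla_e\vt|^2\rangle=\tfrac12\left\langle\tr S_T^2+\tfrac92S_0^2\right\rangle=\tfrac52t_0^2 .
\end{align}
Terms odd in $\ve$ average to zero.

\paragraph{Source.} Direct expansion gives
\begin{align}
\vt(\hq)=\mu^2\vt-s^2(\vd\cdot\ve)\,\hp\times\ve+\mu s\,\nabla_e\vt
+\hp\left[s^2\,\hp\cdot(\ve\times S_T\ve)-\mu s\,\ve\cdot\vt\right].
\end{align}
The average of the first two terms over $\ve$ is $P_2(\mu)\vt$. From \eqref{Dxi} and \eqref{avgs},
\begin{align}
\langle\vt(\hq)_\perp\cdot\cD\vx\rangle=q\,t_0^2\left[\mu P_2\,\eta'+\frac52\mu s^2\frac{\eta}{p}\right],\qquad
\langle\vt(\hq)_\parallel\cdot\cD\vx\rangle=q\,t_0^2\,\frac{\mu s^2\eta}{2\gamma p}.
\end{align}
According to \eqref{c}, the first expression enters with the weight $-1/(2E\gamma)$ and the second with $-1/(2E)$. Together with \eqref{medavg} this gives \eqref{srcavg}.

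\paragraph{Relaxation.} The left side of \eqref{balance} is a symmetric bilinear form, so it suffices to compute $|\bm{V}[\vx]|^2$. The average over $\hk_T$ removes the interference of $\Delta_L$ and $\Delta_T$. In the logarithmic region,
\begin{align}\label{V2}
q^4\langle|\bm{V}|^2\rangle=\langle|\cD\vx|^2\rangle+\frac{1}{2(1-x^2)}\sum_{i=1,2}\Big\langle\big|-(\vv\cdot\bm{\varepsilon}_i)\,\cD\vx+2\vc_i\times\vx\big|^2\Big\rangle .
\end{align}
Here $\bm{\varepsilon}_1=s\hp-\mu\ve$ and $\bm{\varepsilon}_2=\hp\times\ve$ are orthogonal to $\hq$, and $\vc_i$ is \eqref{c} with $\hk\to\bm{\varepsilon}_i$. Explicitly,
\begin{align}
2\vc_1\times\vx=-\frac{q\eta}{\gamma E}(\ve\cdot\vt)\,\hp,\qquad
2\vc_2\times\vx=-\frac{q\eta}{E}\left[s\,\hp\times\vt-\frac{\mu}{\gamma}\,\ve\times\vt\right].
\end{align}
For $i=1$ we have $\vv\cdot\bm{\varepsilon}_1=vs$, and the two longitudinal terms in \eqref{V2} combine to $-q\eta\mu^2(\ve\cdot\vt)\hp/(\gamma E)$. For $i=2$ we have $\vv\cdot\bm{\varepsilon}_2=0$. With $B=1+v^2s^2/[2(1-x^2)]$, we obtain
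\begin{align}\label{V3}
\frac{q^2\langle|\bm{V}|^2\rangle}{t_0^2}=\mu^2B\,\eta'^2+\frac{\eta^2}{p^2}\left[\frac52s^2B+\frac{s^2}{2\gamma^2}+\frac{v^2s^2}{2(1-x^2)}+\frac{v^2\mu^2(1+\mu^2)}{4\gamma^2(1-x^2)}\right].
\end{align}

Let $\ell=v^{-1}\mathrm{artanh}\,v$, so that $\ell/\gamma^2=1-2v^2\kh$. The integrals of $\mu^{2n}/(1-x^2)$ over $0<\mu<1$ are $\ell$, $(\ell-1)/v^2$ and $(\ell-1-v^2/3)/v^4$ for $n=0,1,2$. The coefficient of $\eta'^2$ then integrates to $\kh$. The four terms in the square bracket integrate to
\begin{align}
\frac52\left(1-\frac{\kh}{\gamma^2}\right),\qquad \frac{1}{3\gamma^2},\qquad v^2\kh,\qquad
\frac{(1+v^2)(1-2\kh)}{4}-\frac{1}{12\gamma^2}.
\end{align}
Their sum is $3(1-\kh/\gamma^2)=u$. The remaining integral $\int dq/q$ equals $L$, and \eqref{relax} follows.

\section{Properties of the steady state equation}

We have $\kh=\sum_{n\ge0}c_nv^{2n}$ with $c_n=1/[(2n+1)(2n+3)]$. For nonnegative coefficients, $(1-v^2)\sum a_nv^{2n}\le\max_na_n$. Therefore
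\begin{align}\label{ineq}
\frac13\le\kh\le\frac12,\qquad 2\le u\le3,\qquad
0\le p\frac{d\kh}{dp}=(1-v^2)\sum_n2nc_nv^{2n}\le\frac2{15}.
\end{align}

\paragraph{Existence and uniqueness.} By \eqref{ineq}, the integral in \eqref{relax} is an inner product equivalent to that of the norm $\|\eta\|^2=\int_pw\,(\eta'^2+\eta^2/p^2)$. Since $X_1$ and $X_2$ are bounded, \eqref{source} is a bounded functional in this norm. The Riesz theorem gives a unique solution $H$.

There is also a comparison principle: if $\|\eta\|<\infty$ and $\cL\eta\ge0$, then $\eta\ge0$. Indeed, testing $\cL\eta\geq0$ with the negative part of $\eta$ shows that this part has zero norm.

\paragraph{The solution is nonzero.} If $H\equiv0$, the right side of \eqref{ODE} vanishes, and so
\begin{align}
\frac{p^2wX_1}{E^2}=\int_0^pdp\,\frac{p\,wX_2}{E^2}.
\end{align}
Compare the terms of order $p^{7/2}$ using \eqref{Xsmall}. For $\tau_0\ne0$ they agree only if $\frac{10}{77}=\frac27\cdot\frac{24}{77}$, which is false.

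\paragraph{Proof of \eqref{bound}.} By the construction of $H_1$,
\begin{align}
\cL(H-H_1)=r,\qquad E^2r=\frac{2m_D}{L}\,\frac{X_2}{\gamma v}-\frac{uH_1}{v^2}.
\end{align}
The last expression depends on $p$ and $m$ only through $v$. It stays bounded as $v\to1$, because the integral \eqref{H1} converges there. As $v\to0$, each of its two terms tends to $\pi^2m_D\tau_0/(5L)$, with corrections of order $v^{1/2}$. It is also linear in the two moments appearing in \eqref{tau}. Hence there is a pure number $C_1$ such that
\begin{align}\label{r}
|r|\le C_1\,\frac{m_D\bar\tau}{L}\,\frac{v^{1/2}}{E^2}\le C_1\,\frac{m_D\bar\tau}{L}\,\frac{\Psi}{mE},\qquad \Psi=\Big(\frac pm\Big)^{1/2}.
\end{align}
The function $\Psi$ has finite norm. Using $w'/w=-\beta v\tanh(\beta E/2)$ and \eqref{ineq}, we find
\begin{align}
\cL\Psi=\left[\frac{u-\frac34\kh-\frac12p\,d\kh/dp}{p^2}+\frac{\beta\kh}{2E}\tanh\frac{\beta E}{2}\right]\Psi
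\ \ge\ \frac{\beta\Psi}{6E}\tanh\frac{\beta m}{2}.
\end{align}
Thus $|r|\le\Lambda\,\cL\Psi$ with $\Lambda=6C_1(m_D\bar\tau/L)(T/m)\coth(m/2T)$. The comparison principle, applied to $\Lambda\Psi\pm(H-H_1)$, gives \eqref{bound} with $C=6C_1$.

\section{Check from static field fluctuations}

A nearly static heavy fermion with spin $\bm{s}=\vs/2$ feels the potential $A^0-(i/m)\,\bm{s}\cdot(\vq\times\vA)$ per unit charge. To first order in $1/m$ we may treat $\bm{s}$ as a number. The spin dependent part of its momentum diffusion tensor is
\begin{align}\label{dk}
\delta\kappa_{ij}=\frac{2g^2C_R}{m}\int_qq_iq_j\;\bm{s}\cdot\left(\vq\times\im\langle A^{0*}\vA\rangle_{\omega=0}\right).
\end{align}
The drag has no spin dependence at this order, because the retarded HTL propagator of an unpolarized plasma is a symmetric matrix.

In a static field, the linearized Vlasov equation around \eqref{dn} gives a perturbation which contains
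\begin{align}
e_s\,(A^0-\hk\cdot\vA)\,\frac{\vq\cdot\partial_{\bm{k}}\,\delta n_s}{\vq\cdot\hk-i0}.
\end{align}
Only the delta function part mixes the longitudinal and transverse fields. On its support, $\vq\cdot\partial_{\bm{k}}\,\delta n_s=-2n_s(1\pm n_s)(\chi_s/k)\,\vq\cdot S\hk$. The induced charge and current are then
\begin{align}
\rho_{\rm ind}=i\nu\,\vA\cdot\vd_q,\qquad \bm{j}_{\rm ind}=-i\nu A^0\vd_q,\qquad \nu=\frac{\pi}{2}Tm_D^2\tau_0,
\end{align}
where $\vd_q$ is the part of $S\hq$ transverse to $\hq$.

The bare fluctuations of charge and transverse current are uncorrelated at $\omega=0$, since $\delta n_s$ is even in $\hk$. Their strengths are $\pi Tm_D^2/q$ for the charge, and half of this for each component of the current. With $\Delta_L=1/(q^2+m_D^2)$ and $\Delta_T=1/q^2$, we obtain to first order in $\nu$
\begin{align}
\langle A^{0*}\vA\rangle=-i\nu\,\vd_q\,\frac{\pi Tm_D^2}{q}\,\Delta_L\Delta_T\left(\Delta_L+\tfrac12\Delta_T\right).
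\end{align}
This is the imaginary mixed correlator behind the effect. The radial and angular integrals in \eqref{dk} are
\[
\int_0^\infty dq\,\frac{3q^2+m_D^2}{2(q^2+m_D^2)^2}=\frac{\pi}{2m_D},\qquad
\big\langle(\vv\cdot\hq)^2\,\vt(\hq)\big\rangle=\frac{2}{15}\,\vv\times S\vv .
\]
They give
\begin{align}
v_iv_j\,\delta\kappa_{ij}=-\frac{\pi g^2C_RT^2m_D^3\tau_0}{30\,m}\;\bm{s}\cdot(\vv\times S\vv).
\end{align}

The stationary solution of the Langevin equation is a Gaussian with $\langle p_ip_j\rangle=mT(\delta_{ij}+\delta\kappa_{ij}/\kappa)$. The relative change of the distribution is therefore $m\,v_iv_j\,\delta\kappa_{ij}/(2T\kappa)$. Equating it to $\vs\cdot\vz$, we find
\begin{align}
\vz=-\frac{\pi g^2C_RTm_D^3\tau_0}{120\,\kappa}\;\vv\times S\vv ,
\end{align}
which agrees with \eqref{NRfull} in sign and magnitude.

\end{document}
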